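\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Skew lines on smooth surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth surface of degree $d\geq 3$ in ${\bf P}^3$ in characteristic $p>0$ contains fewer than $d^{5/2}+(2q+5)d^2$ pairwise skew lines, where $q$ is the largest power of $p$ dividing $d-2$. For each $d$ this gives the bound $3d^{5/2}+5d^2$ in all characteristics with at most one exception. We also obtain an inequality for disjoint smooth rational curves on an arbitrary smooth projective surface. It serves as a substitute for Miyaoka's inequality and requires no lifting hypothesis.
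\end{abstract}

\section{Introduction}

Let $X$ be a smooth surface of degree $d\geq 3$ in ${\bf P}^3$ over an algebraically closed field $k$. A set of lines on $X$ is called skew if its members are pairwise disjoint. A line on $X$ has self-intersection number $2-d$, so $N$ skew lines and the hyperplane class are independent in the N\'eron--Severi group. Hence
\begin{equation}\label{picard}
N\leq b_2(X)-1=d^3-4d^2+6d-3
\end{equation}
in any characteristic. Over the complex numbers the true order of magnitude is $d^2$. Miyaoka \cite{M} deduced $N\leq 2d(d-2)$ for $d\geq 4$ from his inequality between orbifold Chern numbers, and Rams \cite{R} found surfaces with $d(d-2)+2$ skew lines (for further examples, see Boissi\`ere and Sarti \cite{BS}, Yu and Zhu \cite{YZ}).

In characteristic $p>0$ the inequality between Chern numbers fails. Langer \cite{L2} recovered it for pairs which lift modulo $p^2$, but a surface together with a large set of lines need not lift. If $p>d$, the number of all lines on $X$ is at most $11d^2-30d+18$ (Bauer and Rams \cite{BR}). For smaller $p$ that number can be as large as $d^2(d^2-3d+3)$ (see Page, Ryan and Smith \cite{PRS}), and we know of no published bound for skew lines on arbitrary smooth surfaces of smaller order than (\ref{picard}). The Fermat surface of degree $p^h+1$ has been studied separately in finite geometry. For this surface De Beule, Klein, Metsch and Storme \cite{DKMS} proved $N\leq (p^{3h}+p^h+2)/2$, and Ihringer, Sin and Xiang \cite{ISX} proved $N\leq ((2p^3+p)/3)^h+1$.

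Our aim is to lower the exponent in (\ref{picard}) for arbitrary smooth surfaces. We prove that
$$N<d^{5/2}+4d^2\quad\mbox{if $p$ does not divide $d-2$},$$
and that in every case
$$N<d^{5/2}+(2q+5)d^2,$$
where $q$ is the largest power of $p$ dividing $d-2$ (Theorem \ref{main}). For a given $d$, at most one prime $p$ has $q>\sqrt d$. In all other characteristics we get $N<3d^{5/2}+5d^2$. This falls short of a full analogue of Miyaoka's theorem in two respects. We do not reach the order $d^2$, and when $(d-2)/q$ stays bounded we do not improve on the order $d^3$.

The argument runs as follows. Many disjoint rational curves force the logarithmic cotangent bundle to be unstable, and this produces a foliation whose canonical class has small degree (\S\ref{log}). Such a foliation has few singular points. On the other hand, an invariant curve whose self-intersection number is prime to $p$ must pass through one of them (\S\ref{fol}). Comparing these two facts gives an inequality on any smooth projective surface (Theorem \ref{general}), which also applies to rational curves of higher degree in ${\bf P}^3$ (Corollary \ref{higher}). When $p$ divides $d-2$, an invariant line may avoid the singular points. We show that a single such line limits the order of contact between $X$ and the tangent lines of the foliation, and this bounds the number of all invariant lines (\S\ref{inv}). The two estimates are combined in \S\ref{skew}.

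The use of Bogomolov instability and Frobenius descent for the cotangent bundle in characteristic $p$ follows Shepherd-Barron \cite{SB1}, \cite{SB2}, and the orbifold invariants are those of Miyaoka \cite{M}. Lemma \ref{index} adapts the tangency formula and the regular case of the Camacho--Sad formula from the theory of complex foliations (see \cite{Br}, \cite{CS}). The divisor in Lemma \ref{contact} is a variant of the classical flecnodal divisor of Salmon and Clebsch, which is also the basic tool in \cite{BR}.

\section{Foliations on a surface}\label{fol}

From now on $k$ is algebraically closed of characteristic $p>0$. Let $X\subset{\bf P}^n$ be a smooth projective surface, $H$ its hyperplane class and $K$ its canonical class.

By a foliation we mean a saturated subsheaf $\cF$ of rank one of the tangent sheaf $T_X$. We do not assume that $\cF$ is closed under $p$-th powers. The sheaf $\cF$ is invertible, and we write $\cF=\cO_X(-K_\cF)$. Locally it is generated by a vector field $\theta$ with isolated zeros. These zeros form a finite set $\Sing\cF$. A smooth irreducible curve $C$ with ideal sheaf $I_C$ is called invariant if $\theta(I_C)\subset I_C$ for the local generators $\theta$.

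\begin{lemma}\label{index}
Let $C$ be a smooth irreducible curve on $X$.

$(1)$ If $C$ is not invariant, then $K_\cF\cdot C\geq -C^2$.

$(2)$ If $C$ is invariant and does not meet $\Sing\cF$, then $p$ divides $C^2$.
\end{lemma}
\begin{proof}
(1) The natural map from $\cF|_C$ to the normal bundle of $C$ is non-zero. Hence $-K_\cF\cdot C\leq C^2$.

(2) Cover $C$ by open sets $U_i$ of $X$ on which $C$ has an equation $f_i$ and $\cF$ has a generator $\theta_i$. By assumption $\theta_i(f_i)/f_i$ is regular and $\theta_i|_C$ generates $T_C$. So there is a regular 1-form $\eta_i$ on $C\cap U_i$ with
$$\eta_i(\theta_i|_C)=(\theta_i(f_i)/f_i)|_C.$$
It does not depend on the choice of $\theta_i$. If we put $g_{ij}=(f_i/f_j)|_C$, then $\eta_i-\eta_j=dg_{ij}/g_{ij}$. Take a non-zero rational section $s$ of $\cO_X(C)|_C$, given by functions $s_i$ with $s_i=g_{ij}s_j$. The forms $ds_i/s_i-\eta_i$ glue to a rational 1-form on $C$ whose residue at each point is the order of $s$. By the residue theorem, the integer $C^2$ is zero in $k$.
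\end{proof}

\begin{lemma}\label{nef}
The class $G=K_\cF+2H$ is nef, and $G^2\geq |\Sing\cF|$.
\end{lemma}
\begin{proof}
The sheaf $\Omega_X^1(2H)$ is generated by the sections $x_i\,dx_j-x_j\,dx_i$, where the $x_i$ are homogeneous coordinates. The map $\Omega^1_X(2H)\to\cO_X(G)$ defined by $\cF$ is surjective exactly outside $\Sing\cF$. Hence the images of these sections span a linear system whose base locus is the finite set $\Sing\cF$. In particular $G$ is nef and $G^2\geq 0$. If $\Sing\cF$ is not empty, two general members of the system have no common component and both contain $\Sing\cF$. This gives the inequality.
\end{proof}

\section{The logarithmic cotangent bundle}\label{log}

Let $C_1,\ldots,C_N$ be disjoint smooth rational curves on $X$ with $b_i=-C_i^2>0$. We set
$$Y=\sum_i C_i,\qquad P=K+\sum_i\Bigl(1-\frac{2}{b_i}\Bigr)C_i,\qquad e=c_2(X)-\sum_i\Bigl(2-\frac1{b_i}\Bigr).$$
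By adjunction $P\cdot C_i=0$ for all $i$. Thus $P$ and $e$ are the canonical class and the orbifold Euler number of the surface obtained by contracting $Y$. In this section and the next we assume that
\begin{equation}\label{hyp}
P\mbox{ is nef and }P^2>0.
\end{equation}
This holds, for instance, if $K$ is nef and $K^2>0$. In characteristic $0$, Miyaoka's inequality says that $P^2\leq 3e$.

For a vector bundle $V$ of rank 2 we put $\delta(V)=c_1(V)^2-4c_2(V)$. Let $E=\Omega^1_X(\log Y)$. The residue sequence gives $c_1(E)=K+Y$ and $c_2(E)=c_2(X)-2N$. Since $K+Y=P+\sum_i(2/b_i)C_i$, we have
\begin{equation}\label{delta}
c_1(E)\cdot P=P^2,\qquad \Delta:=\delta(E)=P^2-4e.
\end{equation}

For a saturated invertible subsheaf $A$ of $V$, put $D_A=2c_1(A)-c_1(V)$. We call $A$ destabilizing if $D_A\cdot P>0$. There is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow A\longrightarrow V\longrightarrow I_Z\otimes\det V\otimes A^{-1}\longrightarrow 0
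\end{equation}
with $Z$ finite, and so $D_A^2=\delta(V)+4\,{\rm length}(Z)\geq\delta(V)$. If $\delta(V)>0$ and $A$ is destabilizing, the Hodge index theorem yields
\begin{equation}\label{gap}
D_A\cdot P\geq\sqrt{\delta(V)\,P^2}.
\end{equation}

Let $F$ be the absolute Frobenius morphism of $X$. We use Bogomolov's inequality in the following form (\cite{SB1}, Theorem 1; see also \cite{L1}, Theorem 3.2).

\begin{theorem}\label{bog}
Let $V$ be a vector bundle of rank $2$ on $X$ with $\delta(V)>0$. Then $(F^r)^*V$ is not slope semistable with respect to $H$ for some $r\geq 0$.
\end{theorem}

In this situation $(F^r)^*V$ has a saturated invertible subsheaf $A$ with $D_A\cdot H>0$ and $D_A^2\geq p^{2r}\delta(V)>0$. Both $D_A$ and $P$ then lie in the positive cone, so $A$ is destabilizing in our sense.

\begin{prop}\label{small}
Assume $P^2\geq 5e$. Then $\Delta>0$, and there is a foliation $\cF$ on $X$ with
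$$K_\cF\cdot P\leq \frac{P^2-\sqrt{\Delta P^2}}{2}.$$
\end{prop}
\begin{proof}
By (\ref{delta}) the assumption means $\Delta\geq P^2/5$. Let $r\geq 0$ be the smallest integer such that $V=(F^r)^*E$ has a destabilizing subsheaf $A$. We claim that $r=0$.

Suppose $r\geq 1$. The canonical connection on the Frobenius pull-back $V$ induces an $\cO_X$-linear map
$$A\longrightarrow (V/A)\otimes\Omega^1_X.$$
If this map were zero, Cartier descent (\cite{K}, Theorem 5.1) would give $A=F^*A'$ for an invertible subsheaf $A'$ of $(F^{r-1})^*E$. As $P$ is nef, the saturation of $A'$ would be destabilizing, contrary to the choice of $r$. So the map is non-zero, and by (\ref{seq}) it gives an injection $\cO_X(D_A)\to\Omega^1_X\subset E$. Let $M$ be the saturation of its image in $E$. By (\ref{gap}),
$$c_1(M)\cdot P\geq D_A\cdot P\geq p^r\sqrt{\Delta P^2}\geq\frac{2}{\sqrt5}P^2>\frac12\,c_1(E)\cdot P.$$
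Thus $M$ destabilizes $E$, which again contradicts the choice of $r$. This proves the claim.

Now $A$ is a destabilizing subsheaf of $E$. Put $Q=c_1(E)-c_1(A)$. By (\ref{delta}) and (\ref{gap}),
$$2Q\cdot P=P^2-D_A\cdot P\leq P^2-\sqrt{\Delta P^2}.$$
The composite $\Omega^1_X\to E\to\cO_X(Q)$ is non-zero. Its dual embeds $\cO_X(-Q)$ in $T_X$, and we take for $\cF$ the saturation of the image. Then $Q-K_\cF$ is effective, so $K_\cF\cdot P\leq Q\cdot P$.
\end{proof}

\section{Disjoint rational curves}\label{disj}

We keep the notation of \S\ref{log} and the assumption (\ref{hyp}).

\begin{prop}\label{count}
Let $\cF$ be a foliation on $X$ and $G=K_\cF+2H$. Let $N_0$ be the number of the curves $C_i$ which are invariant and do not meet $\Sing\cF$. Then
$$(N-N_0)\,P^2\leq (G\cdot P)^2.$$
\end{prop}
\begin{proof}
Consider the projection of $G$ to the orthogonal complement of the curves $C_i$:
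$$G'=G+\sum_i\frac{G\cdot C_i}{b_i}\,C_i.$$
We have $G'\cdot P=G\cdot P$ and
$$(G')^2=G^2+\sum_i\frac{(G\cdot C_i)^2}{b_i}.$$
Since the $C_i$ are disjoint, at most $|\Sing\cF|$ of them meet $\Sing\cF$, and $|\Sing\cF|\leq G^2$ by Lemma \ref{nef}. If $C_i$ is not invariant, then $G\cdot C_i\geq b_i$ by Lemma \ref{index}\,(1), so $C_i$ contributes at least $1$ to the sum. Hence $(G')^2\geq N-N_0$. The Hodge index theorem gives $(G')^2P^2\leq (G'\cdot P)^2$, and the assertion follows.
\end{proof}

Together with Proposition \ref{small}, this leads to the following inequality.

\begin{theorem}\label{general}
Let $N'$ be the number of the curves $C_i$ whose self-intersection number is prime to $p$, and put $e^+=\max(e,0)$. Then either $P^2<5e$, or
$$N'\,P^2\leq 4\,(e^++H\cdot P)^2.$$
\end{theorem}
\begin{proof}
Assume $P^2\geq 5e$ and take $\cF$ as in Proposition \ref{small}. By (\ref{delta}),
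$$K_\cF\cdot P\leq\frac{P^2-\sqrt{\Delta P^2}}{2}=\frac{2e}{1+\sqrt{\Delta/P^2}}\leq 2e^+.$$
As $G$ and $P$ are nef, we get $0\leq G\cdot P\leq 2e^++2H\cdot P$. Lemma \ref{index}\,(2) shows $N'\leq N-N_0$, and we apply Proposition \ref{count}.
\end{proof}

\begin{cor}\label{higher}
Let $X\subset{\bf P}^3$ be a smooth surface of degree $d$. Let $c$ be an integer with $1\leq c\leq d/32$ such that $p$ does not divide $c(d-4)+2$. Then $X$ contains at most $6\,d^{5/2}/\sqrt c$ disjoint smooth rational curves of degree $c$.
\end{cor}
\begin{proof}
Here $K=(d-4)H$ is ample, so (\ref{hyp}) holds. We have $c_2(X)=d^3-4d^2+6d$, and all $b_i$ are equal to $b=c(d-4)+2$. Therefore
$$P^2=K^2+N\frac{(b-2)^2}{b}\geq N(b-4)\geq\frac{Ncd}{2},\qquad e^++H\cdot P\leq d^3+Nc.$$
If $P^2<5e$, then $N\leq 10d^2/c$, which is enough. Otherwise Theorem \ref{general} gives $N\sqrt{cd/8}\leq d^3+Nc$. Since $c\leq\frac12\sqrt{cd/8}$, we obtain $N\leq 2\sqrt8\,d^{5/2}/\sqrt c$.
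\end{proof}

\section{Invariant lines}\label{inv}

In this section $X\subset{\bf P}^3$ is a smooth surface defined by a form $f$ of degree $d\geq 3$, and $\cF$ is any foliation on $X$. We denote by $q$ the largest power of $p$ dividing $d-2$.

For $x\in X\setminus\Sing\cF$, let $\ell(x)\subset{\bf P}^3$ be the line through $x$ in the direction of $\cF$. Then $\ell$ is a morphism from $X\setminus\Sing\cF$ to the Grassmannian of lines. Lines on $X$ have negative self-intersection number, so they do not move and are finite in number. Hence $\ell(x)$ is not contained in $X$ for general $x$. We denote by $m$ the intersection multiplicity of $\ell(x)$ and $X$ at a general point $x$.

\begin{lemma}\label{contact}
The number of invariant lines on $X$ is at most $d^2+m\,K_\cF\cdot H$.
\end{lemma}
\begin{proof}
On a small open set $U\subset X$ choose a generator $\theta$ of $\cF$ and a lift $\tilde x:U\to{\bf A}^4\setminus\{0\}$ of the inclusion into ${\bf P}^3$. By the definition of $m$,
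$$f(\tilde x+t\,\theta\tilde x)=\Phi\,t^m+(\mbox{higher powers of }t)$$
with a non-zero regular function $\Phi$ on $U$. If we replace $\theta$ by $g\theta$ for a unit $g$, then $\Phi$ is multiplied by $g^m$. If we replace $\tilde x$ by $h\tilde x$ for a unit $h$, the left hand side becomes
$$(h+t\,\theta h)^d\,f\Bigl(\tilde x+\frac{th}{h+t\,\theta h}\,\theta\tilde x\Bigr),$$
so $\Phi$ is multiplied by $h^d$. Thus the functions $\Phi$ define a non-zero section of $\cO_X(dH+mK_\cF)$. At a point of an invariant line $L$, both $\tilde x$ and $\theta\tilde x$ lie in the affine cone over $L$. So the section vanishes on $L$. Its divisor has degree $d^2+m\,K_\cF\cdot H$.
\end{proof}

\begin{lemma}\label{order}
If some invariant line $L$ does not meet $\Sing\cF$, then $m\leq q$.
\end{lemma}
\begin{proof}
By Lemma \ref{index}\,(2), $p$ divides $d-2$. Hence $q\geq 2$.

Choose coordinates with $L=\{x_2=x_3=0\}$, and write
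$$f\equiv a\,x_2+b\,x_3 \pmod{(x_2,x_3)^2},$$
where $a,b$ are forms of degree $d-1$ in $x_0,x_1$. They have no common zero on $L$ because $X$ is smooth. We identify the conormal bundle $I_L/I_L^2$ of $L$ in $X$ with $\cO_L(d-2)$ by sending $(x_2,x_3)$ to $(b,-a)$.

The morphism $\ell$ is defined near $L$ and takes the constant value $L$ on $L$. So for $x$ in a Zariski neighborhood of $L$, the line $\ell(x)$ is given by equations
$$\binom{x_2}{x_3}=A(x)\binom{x_0}{x_1},$$
where $A$ is a $2\times2$ matrix of regular functions vanishing on $L$. The classes of its entries in $I_L/I_L^2$ form a matrix $B$ of binary forms of degree $d-2$. We put $x_0=1$ and regard $a$, $b$ and $B$ as polynomials in one variable. Let $v(t)$ be the column vector with entries $1,t$. Reducing the relation $x\in\ell(x)$ modulo $I_L^2$, we get
\begin{equation}\label{Bv}
B(t)v(t)=\binom{b(t)}{-a(t)}.
\end{equation}

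Let $u=x_1/x_0$. The polynomial $f(v(t),A(x)v(t))$ in $t$ is the restriction of $f$ to $\ell(x)$, so it is divisible by $(t-u)^m$. Its coefficients lie in $I_L$. By (\ref{Bv}), its reduction modulo $I_L^2$ is
$$(a(t),b(t))\,B(u)v(t)=\det\bigl(B(t)v(t),\,B(u)v(t)\bigr),$$
which is therefore divisible by $(t-u)^m$ in $k[t,u]$. Define the Hasse derivatives of $B$ by $B(t+\varepsilon)=\sum_jB^{(j)}(t)\varepsilon^j$. Putting $u=t+\varepsilon$, we see that $B^{(j)}v$ is proportional to $Bv$ for $1\leq j<m$. The entries of $Bv$ are coprime and one of them has degree $d-1$, while the entries of $B^{(j)}v$ have degree at most $d-1-j$. It follows that
\begin{equation}\label{vanish}
B^{(j)}v=0\qquad(1\leq j<m).
\end{equation}

By (\ref{Bv}), some entry of $B$ has degree exactly $d-2>0$. Let $\rho$ be the largest power of $p$ such that $B(t)=B_0(t^\rho)$ for a polynomial matrix $B_0$. Then $\rho$ divides $d-2$, so $\rho\leq q$. Moreover $B^{(\rho)}(t)=B_0'(t^\rho)$ is non-zero.

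Assume $\rho>1$. Each entry of $B^{(\rho)}v$ has the form $g_0(t^\rho)+t\,g_1(t^\rho)$, where $(g_0,g_1)$ is a row of $B_0'$. It vanishes only if $g_0=g_1=0$. Hence $B^{(\rho)}v\neq0$, and (\ref{vanish}) gives $m\leq\rho\leq q$.

Assume $\rho=1$. If $m\geq3$, then $B^{(1)}v=B^{(2)}v=0$. Differentiating the first equation gives $2B^{(2)}v+B^{(1)}v'=0$, and so $B^{(1)}v'=0$. As $v$ and $v'$ are linearly independent, we get $B^{(1)}=0$, a contradiction. Hence $m\leq2\leq q$.
\end{proof}

\section{Skew lines on a surface of degree $d$}\label{skew}

Let $X\subset{\bf P}^3$ be a smooth surface of degree $d\geq3$, and let $C_1,\ldots,C_N$ be skew lines on $X$. We use the notation of \S\ref{log}, with $b_i=d-2$, and set
$$\overline H=H+\frac{Y}{d-2},\qquad w=\overline H^2=\overline H\cdot H=d+\frac{N}{d-2},\qquad T=d^{5/2}+4d^2.$$
The class $\overline H$ is orthogonal to every $C_i$ and positive on every other curve, so it is nef. From $K=(d-4)H$ and $c_2(X)=d^3-4d^2+6d$ we find $P=(d-4)\overline H$ and
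\begin{equation}\label{deltalines}
\Delta=(d+2)N-d(3d^2-8d+8)=(d^2-4)w-4d(d-1)^2.
\end{equation}
The bound (\ref{picard}) implies $N\leq(d^2-d)(d-2)$, that is, $w\leq d^2$. Note also that $dw>N$.

\begin{lemma}\label{degree}
Assume $N\geq T$. Then {\rm (\ref{hyp})} holds, and there is a foliation $\cF$ on $X$ such that $S=(K_\cF+2H)\cdot\overline H$ satisfies
$$0\leq S\leq 2d^2,\qquad S\leq T/\sqrt d.$$
\end{lemma}
\begin{proof}
Since $N>4d^2$, we have $w>5d$, and (\ref{picard}) forces $d\geq5$. So $P$ is nef and $P^2=(d-4)^2w>0$. By (\ref{deltalines}),
$$5\Delta-P^2=(4d^2+8d-36)w-20d(d-1)^2>20d(4d-10)>0,$$
which means $P^2>5e$. Take $\cF$ as in Proposition \ref{small}. Dividing the inequality there by $d-4$ and using Lemma \ref{nef}, we obtain
$$0\leq S\leq\frac{dw-\sqrt{\Delta w}}{2}.$$
Hence $S\leq dw/2$ and $(dw-2S)^2\geq\Delta w$. By (\ref{deltalines}) and $w\leq d^2$, the latter inequality gives
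$$dwS-S^2\leq w\bigl(w+d(d-1)^2\bigr)\leq d^3w.$$
The left hand side is at least $dwS/2$, so $S\leq2d^2$. Substituting this back, we get
$$S\leq d^2+\frac{S^2}{dw}\leq d^2+\frac{4d^4}{N}\leq d^2+4d^{3/2}=\frac{T}{\sqrt d}.$$
\end{proof}

We now arrive at the main result.

\begin{theorem}\label{main}
Let $X\subset{\bf P}^3$ be a smooth surface of degree $d\geq3$ over an algebraically closed field of characteristic $p>0$, and let $q$ be the largest power of $p$ dividing $d-2$. Suppose that $X$ contains $N$ pairwise skew lines.

$(1)$ If $p$ does not divide $d-2$, then $N<d^{5/2}+4d^2$.

$(2)$ In every case, $N<d^{5/2}+(2q+5)d^2$.

\noindent
In particular, for each $d$ we have $N<3d^{5/2}+5d^2$ for all primes $p$ with at most one exception.
\end{theorem}
\begin{proof}
We may assume $N\geq T$. Take $\cF$ and $S$ as in Lemma \ref{degree}. Let $N_0$ be the number of the lines $C_i$ which are invariant and do not meet $\Sing\cF$. Proposition \ref{count} gives
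$$N-N_0\leq\frac{S^2}{w}\leq\frac{T^2}{dw}<\frac{T^2}{N}\leq T.$$
As $N\geq T$, it follows that $N_0>0$. Then $p$ divides $d-2$ by Lemma \ref{index}\,(2), and this proves (1).

Since $N_0>0$, Lemma \ref{order} gives $m\leq q$. The class $G=K_\cF+2H$ is nef, so
$$K_\cF\cdot H\leq G\cdot H\leq G\cdot\overline H=S\leq2d^2.$$
Lemma \ref{contact} now yields $N_0\leq(2q+1)d^2$. Hence $N<T+(2q+1)d^2$, which is (2).

Finally, powers of two different primes which both exceed $\sqrt d$ cannot both divide $d-2$. So $q\leq\sqrt d$ for all $p$ with at most one exception.
\end{proof}

\begin{remark}
The theorem gives $N=o(d^3)$ along any sequence of smooth surfaces for which $(d-2)/q$ tends to infinity. It says nothing beyond {\rm (\ref{picard})} when $d-2$ is itself a power of $p$. We do not know whether $N\leq Cd^2$ holds for all smooth surfaces in all characteristics with an absolute constant $C$.
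\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} T.\ Bauer and S.\ Rams, Counting lines on projective surfaces, Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) {\bf 24} (2023), 1285--1299.

\bibitem{BS} S.\ Boissi\`ere and A.\ Sarti, Counting lines on surfaces, Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) {\bf 6} (2007), 39--52.

\bibitem{Br} M.\ Brunella, Birational Geometry of Foliations, IMPA Monographs 1, Springer, 2015.

\bibitem{CS} C.\ Camacho and P.\ Sad, Invariant varieties through singularities of holomorphic vector fields, Ann.\ of Math.\ {\bf 115} (1982), 579--595.

\bibitem{DKMS} J.\ De Beule, A.\ Klein, K.\ Metsch and L.\ Storme, Partial ovoids and partial spreads in hermitian polar spaces, Des.\ Codes Cryptogr.\ {\bf 47} (2008), 21--34.

\bibitem{ISX} F.\ Ihringer, P.\ Sin and Q.\ Xiang, New bounds for partial spreads of $H(2d-1,q^2)$ and partial ovoids of the Ree--Tits octagon, J.\ Combin.\ Theory Ser.\ A {\bf 153} (2018), 46--53.

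\bibitem{K} N.\ Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, Publ.\ Math.\ IH\'ES {\bf 39} (1970), 175--232.

\bibitem{L1} A.\ Langer, Semistable sheaves in positive characteristic, Ann.\ of Math.\ {\bf 159} (2004), 251--276.

\bibitem{L2} A.\ Langer, The Bogomolov--Miyaoka--Yau inequality for logarithmic surfaces in positive characteristic, Duke Math.\ J.\ {\bf 165} (2016), 2737--2769.

\bibitem{M} Y.\ Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, Math.\ Ann.\ {\bf 268} (1984), 159--171.

\bibitem{PRS} J.\ Page, T.\ Ryan and K.\ E.\ Smith, Smooth surfaces with maximal lines, preprint, 2024.

\bibitem{R} S.\ Rams, Projective surfaces with many skew lines, Proc.\ Amer.\ Math.\ Soc.\ {\bf 133} (2005), 11--13.

\bibitem{SB1} N.\ I.\ Shepherd-Barron, Unstable vector bundles and linear systems on surfaces in characteristic $p$, Invent.\ Math.\ {\bf 106} (1991), 243--262.

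\bibitem{SB2} N.\ I.\ Shepherd-Barron, Geography for surfaces of general type in positive characteristic, Invent.\ Math.\ {\bf 106} (1991), 263--274.

\bibitem{YZ} X.\ Yu and Z.\ Zhu, A smooth quintic surface with 85 lines and Picard number 43, arXiv:2609.26862.

\end{thebibliography}

\end{document}
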